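\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\fr}{\mathfrak r}
\newcommand{\li}{\operatorname{li}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf (#1).}}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{On the Exceptional Integers of a Genus of Binary Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a square free integer exceptional if it is represented by some, but not all, of the classes in a genus of positive definite binary forms of discriminant $D$. Bourgain and Fuchs showed that exceptional integers up to $X$ are rare when $|D|<(\log X)^{\log 2-\delta}$. We find the order of magnitude of their number when $|D|$ is any power of $\log X$. This gives the best exponent in their theorem for every $\delta$, and we show that their range ends in a Gaussian transition. For shifted primes we prove the corresponding upper bound, and show that it has the right order once $|D|\ge(\log X)^{0.13}$. We also count, up to a factor $(\log X)^{o(1)}$, the square free shifted primes represented by a single form with $|D|\le(\log X)^{2\log 2}$.
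\end{abstract}
\maketitle

\sect{\S0. Introduction}

Let $f$ be a primitive positive definite binary quadratic form, whose discriminant $D<0$ need not be fundamental. Write $\cC$ for the class group, $h=|\cC|$, $G=\cC^2$ and $N=|G|$. Each genus consists of $N$ classes. Let $\cN$ be the set of square free positive integers represented by some class. Every $n\in\cN$ belongs to one genus, and we call $n$ \emph{exceptional} if some class of that genus fails to represent it. Denote by $U(X)$ the number of $n\le X$ in $\cN$, and by $E(X)$ the number of exceptional ones. Throughout, $|D|\le(\log X)^A$ with $A$ fixed, so that $U(X)=X(\log X)^{-1/2+o(1)}$.

That $E(X)=o(U(X))$ for fixed $D$ goes back to Bernays [Be], and Golubeva [Go] obtained an asymptotic law for the exceptions to a fixed form. For growing $D$, the values of one form were counted by Blomer [Bl] and by Blomer and Granville [B-G]. The strongest uniform bound for $E(X)$ that we know of is due to Bourgain and Fuchs [B-F]: for fixed $0<t<1$,
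\[
E(X)<X(\log X)^{-\frac12-\delta'}\quad\text{if}\quad |D|\le(\log X)^{t\log2}. \tag{0.1}
\]
Their $\delta'>0$ is at most $\min(1/33,(1-t)^2/20)$. Our purpose is to replace (0.1) by the true order of $E(X)$.

Assume $N>1$. There are two simple reasons for an integer to be exceptional. To describe them, let $C_p$ be a class representing the split prime $p$, and for a subgroup $H$ of $G$ put
\[
\lambda_H=\sum_{\substack{p\le X\text{ split}\\ C_p^2\in H}}\frac1p,\qquad
\lambda=\lambda_G\sim\tfrac12\log\log X,\qquad K=\frac{\log(N\log N)}{\log2}.
\]
An integer with $k$ split prime factors is the norm of $2^k$ ideals. If their classes were independent, they would exhaust the genus at about $k=K$. Integers with fewer prime factors carry the weight
\[
P=\sum_{0\le k\le K}\frac{\lambda^k}{k!}. \tag{0.2}
\]
It may also happen that all but $\ell-2$ of the $C_p^2$, $p\mid n$, lie in a subgroup of prime index $\ell$. With $\ell_1$ the least prime factor of $N$, this leads to
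\[
\Sigma=\sum_{\substack{\ell<2\ell_1\text{ prime}\\ N^{4\ell}\le\log X}}\Sigma_\ell,
\qquad \Sigma_M=\lambda^{M-2}\sum_{[G:H]=M}e^{\lambda_H}. \tag{0.3}
\]
We show that these two effects determine the order of $E(X)$ whenever
\[
|D|\ge(\log X)^\varepsilon\quad\text{or}\quad\ell_1\le1/\varepsilon \tag{0.4}
\]
for a fixed $\varepsilon>0$. Put $J(t)=\frac12(1-t+t\log t)$, and let $\Phi$ be the standard normal distribution function.

\begin{stm}{Theorem 2$'$}
Let $N>1$ and $X\to\infty$.

{\rm(i)} Under {\rm(0.4)},
\[
E(X)/U(X)\asymp_{A,\varepsilon}e^{-\lambda}(P+\Sigma).
\]
The term $\Sigma$ may be omitted if $|D|\ge(\log X)^{0.13}$.

{\rm(ii)} For fixed $0<t<1$,
\[
\max_{|D|\le(\log X)^{t\log2}}E(X)=X(\log X)^{-\frac12-\min(\frac14,J(t))+o(1)}.
\]

{\rm(iii)} Uniformly in $D$, we have $E(X)/U(X)=\Phi\big((K-\lambda)/\sqrt\lambda\big)+o(1)$.
\end{stm}

Thus the supremum of the admissible $\delta'$ in (0.1) is $\min(\frac14,J(t))$. A transition like (iii) was found by Green and Soundararajan [G-S] for the integers covered by the family $x^2+dy^2$.

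As in [B-F], the underlying question is whether the subset sums of a sequence cover $G$. Theorem 1 gives two answers. The first refines the dichotomy of [B-F], and uses their greedy method, to get the exact bound for the number of terms outside a subgroup. The second locates the covering threshold for a random sequence at $K+O(1)$, with a power saving in the probability, and allows for the non-random contribution of small primes. That $K+O(1)$ random elements suffice is due to Erd\H os and R\'enyi [E-R]. In the other direction we develop the Poisson approximation of Erd\H os and Hall [E-H] and of Ma and Tang [M-T], who reached $2^k=N(\log N)^{1/2-\varepsilon}$ for $N$ prime. We need no hypothesis on the odd torsion of $\cC$ or on zeros of $L$-functions.

Next fix an integer $a\ne0$. Define $U_a(X)$ and $E_a(X)$ by adding the condition that $n-a$ is prime. We impose the local condition
\[
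(n_*-a,\,6aD)=1\quad\text{for some }n_*\in\cN, \tag{0.5}
\]
without which only prime divisors of $6aD$ can occur. The analogue of (0.1) for $E_a$, with $\frac32$ in place of $\frac12$, is also in [B-F].

\begin{stm}{Theorem 3$'$}
Let $N>1$, assume {\rm(0.5)}, and let $X\to\infty$.

{\rm(i)} If $|D|\ge(\log X)^{0.13}$, then $E_a(X)/U_a(X)\asymp_{A,a}e^{-\lambda}P$.

{\rm(ii)} If $|D|\le(\log X)^{t\log2}$ with $0<t<1$ fixed, then
\[
E_a(X)\le X(\log X)^{-\frac32-\min(\frac14,J(t))+o(1)}.
\]
The exponent is best possible when $J(t)\le\frac14$, that is, for $t\ge0.1866\ldots$

{\rm(iii)} $E_a(X)=o(U_a(X))$ if and only if $(\lambda-K)/\sqrt\lambda\to+\infty$.
\end{stm}

The lower bounds come from Iwaniec's half-dimensional sieve argument [Iw]. In the Appendix we carry it out uniformly in $D$, with the small prime factors prescribed. It also gives the following.

\begin{stm}{Corollary 4}
Suppose {\rm(0.5)} holds with $n_*$ in the genus of $f$, and $|D|=(\log X)^{t\log2}$ with $t\le2$. The number of primes $q$ for which $q+a\le X$ is square free and represented by $f$ is
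\[
X(\log X)^{-\frac32-J(\max(t,1))+o(1)}.
\]
\end{stm}

A lower bound of this size is stated in [B-F] for $t\le1-\varepsilon$. As observed in [FHRSS], it presupposes a count of square free shifted primes in a genus, which that paper supplies for fixed $D$.

Three things are not proved here. Theorem 2$'$(i) is not an asymptotic formula. When $|D|=(\log X)^{o(1)}$ and $\ell_1\to\infty$, we obtain only the exponent, $E(X)=X(\log X)^{-1+o(1)}$. For shifted primes we have no lower bound corresponding to $\Sigma$. Our constants are ineffective, since Siegel's theorem is used.

\sect{\S1. Two results on subset sums}

In this section $G$ is any additive abelian group of order $N>1$, and $K$ is defined as above. We write $G[\ell]$ for the $\ell$-torsion subgroup.

\step{1} Let $(x_i)_{i\in\Lambda}$ be a finite sequence in $G$, with repetitions allowed. For $I\subset\Lambda$ put
\[
s(I)=\Big\{\sum_{i\in I'}x_i:\ I'\subset I\Big\},
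\]
and suppose $s(\Lambda)\ne G$. Fix $0<\gamma<1/10$ and set $\tau=\gamma^62^{-1/\gamma}/3$.

For $S\subset G$ of density $\delta\in(0,1)$, let $\delta_*=\min(\delta,1-\delta)$ and $d(x)=|(S+x)\setminus S|/N$. The function $d$ is even, subadditive and at most $\delta_*$, and its mean is $\delta_*-\delta_*^2$. Define
\[
\Omega(S)=\begin{cases}\{x:d(x)\le(1-\gamma)\delta_*\}&\text{if }\delta_*\le\gamma^2,\\
\{x:d(x)\le\tau\}&\text{otherwise.}\end{cases}
\]
In the first case $|\Omega(S)|\le\gamma N$, by Markov's inequality for $\delta_*-d$.

Starting from $I=\emptyset$, adjoin to $I$ a new index with $x_i\notin\Omega(s(I))$ for as long as there is one. Each step multiplies the density $\delta$ of $s(I)$ by at least $2-\gamma$, or multiplies $1-\delta$ by at most $\gamma$, or adds at least $\tau$ to $\delta$. We therefore stop with
\[
|I|\le k_\gamma:=\frac{\log N}{\log(2-\gamma)}+\frac{\log N}{\log(1/\gamma)}+\frac1\tau, \tag{1.1}
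\]
and all remaining terms lie in $\Omega=\Omega(s(I))$.

Suppose $|\Omega|>\gamma N$. Then $\delta_*>\gamma^2$, and $\Omega$ generates a subgroup $H$ of index $M<1/\gamma$. Each element of $H$ is a sum of at most $3/\gamma$ elements of $\Omega$, because in a shortest such sum the translates of $\Omega$ by every third partial sum are disjoint. Hence
\[
d(x)\le\gamma^52^{-1/\gamma}\qquad(x\in H). \tag{1.2}
\]

We claim that $s(I)+H\ne G$. If not, build $I'\subset I$ by adjoining indices as long as they enlarge $s(I')+H$. This ends with $|I'|<M$ and $s(I')+H=G$. The set $s(I\setminus I')$ has density at least $2^{-M}\gamma^2$ in $G$, and hence in some coset of $H$. So $s(I)$ has relative density $\alpha\ge2^{-M}\gamma^2$ in every coset, while $\alpha\le1-\gamma^2$ in at least one. The mean of $d$ over $H$ is then
\[
\frac1M\sum_{\text{cosets}}\alpha(1-\alpha)>\gamma^52^{-1/\gamma},
\]
contrary to (1.2).

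Thus $s(\Lambda)+H=s(I)+H\ne G$. Enlarge $H$ to the stabilizer of this set, and form the subset sums in $G/H$ one term at a time. Every $x_i\notin H$ increases their number, since otherwise it would stabilize the current set and hence the final one. So at most $[G:H]-2$ terms lie outside $H$.

\step{2} Now let $x_0,x_1,\dots$ be independent and uniform in $G$, and let $T\subset G$ be nonempty. Let $u_k$ be the density of the complement of $T+s(\{1,\dots,k\})$. Assume that $k$ is large, $N\le4^k$ and $g:=|G[2]|\le2^{k/5}$. With $m=\lfloor k/1000\rfloor$ and $\mu=2^k|T|/N$, we shall prove
\[
\EE u_k=e^{-\mu}+O(e^{-m})\qquad\text{if }\mu\le m/10. \tag{2.1}
\]
Put $V=\{1\}\times\{0,1\}^k$, $x=(x_0,\dots,x_k)$ and $R=\{v\in V:v\cdot x\in-T\}$. Then $\EE u_k=\PP(R=\emptyset)$.

A \emph{relation} among $v_1,\dots,v_j\in V$ is a congruence $\sum c_iv_i\equiv0\pmod q$, where $q$ is $4$ or an odd prime factor of $N$, and some $c_i$ is a unit mod $q$. A tuple or set without relations is \emph{free}. A free set $I$ is \emph{critical} if $I\cup\{w\}$ is not free for some $w\in V\setminus I$. We first show, in the spirit of Odlyzko [O], that for independent uniform $v_i\in V$ and $j\le m$,
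\[
\PP(v_1,\dots,v_j\text{ is free and critical})\ll(4/5)^k. \tag{2.2}
\]

The first coordinate forces $\sum c_i\equiv0$, so a relation among distinct vectors has at least three nonzero coefficients. Say these include $c_1,c_2,c_3$, with $c_1$ a unit. The function $c_1t_1+c_2t_2+c_3t_3$ takes no value mod $q$ at four points of $\{0,1\}^3$. Indeed, adjacent points give different values, so the four points would form a parity class, and this forces $2c_1\equiv0$. Hence each random coordinate satisfies a given such congruence with probability at most $3/8$.

For $q=4$ there are at most $4^{j+1}$ coefficient vectors for $v_1,\dots,v_{j+1}$. For odd $q$, a free tuple $v_1,\dots,v_j$ is linearly independent on some $j$ coordinates. The entries of $v_1,\dots,v_{j+1}$ in those coordinates determine the only possible relation up to a scalar. There are at most $2k$ odd moduli, and $2^k$ choices of $w=v_{j+1}$. So the probability in (2.2) is at most
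\[
2^k\Big(4^{j+1}(3/8)^k+2k\binom{k+1}{j}(3/8)^{k-j}\Big)\ll(3/4)^ke^{k/100}.
\]
This proves (2.2). By considering initial segments, we also see that $v_1,\dots,v_j$ is free except with probability $O(k(4/5)^k)$.

Let $j-r$ be the rank of the tuple mod $2$. Each $v_i$ lies in the span mod $2$ of its predecessors with conditional probability at most $2^{m-k}$. Therefore
\[
\PP(r>0)\ll2^{-k/2},\qquad \EE g^{2r}\le(1+g^22^{m-k})^m=1+O(2^{-k/2}).
\]
In the Smith normal form of a free tuple, no invariant factor is divisible by any of our moduli $q$, and exactly $r$ of them are even. Hence $(v_i\cdot x)_{i\le j}$ is uniform on a subgroup of index $g^r$ in $G^j$. The probability that the tuple lies in $R$ is thus at most $g^r(|T|/N)^j$, with equality if $r=0$. Let $F_j$ and $F_j^*$ count the free and the critical $j$-subsets of $R$. Using Cauchy--Schwarz for the second estimate, we get
\[
\EE F_j=\frac{\mu^j}{j!}\big(1+O(e^{-k/10})\big),\qquad
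\EE F_j^*\ll\frac{\mu^j}{j!}e^{-k/10}\qquad(j\le m). \tag{2.3}
\]

Inclusion-exclusion can be run on the free sets alone:
\[
\Big|1_{R=\emptyset}-\sum_{j<m}(-1)^jF_j\Big|\le F_m+8^m\sum_{j<m}F_j^*. \tag{2.4}
\]
If the last sum vanishes, then $F_j=\binom{|R|}{j}$ for $j\le m$, and (2.4) is Bonferroni's inequality. Otherwise $R\ne\emptyset$, and it is enough to bound $\sum_{j<m}F_j$. For $|R|\le3m$ this sum is at most $8^m$. For $|R|>3m$ and $j<m$, the inequality
\[
(j+1)F_{j+1}\ge(|R|-j)(F_j-F_j^*)
\]
gives $F_j\le F_j^*+\frac12F_{j+1}$. Summing, $\sum_{j<m}F_j\le F_m+2\sum_{j<m}F_j^*$.

By (2.3) and (2.4), $\EE u_k-e^{-\mu}\ll\mu^m/m!+8^me^{\mu-k/10}$. This proves (2.1).

\step{3} Let $N$ be large, $g\le N^{1/10}$ and $|T|\le N^{1/4}$. Put $c=10^{-6}$, and choose $j$ so that
\[
c\log N<\mu=2^j|T|/N\le2c\log N.
\]
Then $2^j\ge N^{3/4}$, so $j\ge\log N$, and (2.1) applies to both $j$ and $j+1$. For every $i$ we have $\EE(u_{i+1}\mid x_1,\dots,x_i)=u_i^2$. Hence
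\[
\EE(u_j-e^{-\mu})^2=\EE u_{j+1}-2e^{-\mu}\EE u_j+e^{-2\mu}\ll N^{-1/1000}.
\]
So $0<u_j\le2N^{-c}$ except with probability $O(N^{-c})$.

By Markov's inequality, $u_{i+1}>u_i^{3/2}$ has conditional probability at most $u_i^{1/2}$. Since $(3/2)^{36}c>2$, we get $u_{j+36}<1/N$, that is $u_{j+36}=0$, except with probability $O(N^{-c/2})$. Finally, $2^k|T|\le2^{K-20}$ implies $k<j$, and $2^k|T|\ge2^{K+20}$ implies $k\ge j+36$.

\step{4} We record the outcome of (1)--(3), with $c_0=10^{-7}$.

\begin{stm}{Theorem 1}
{\rm(a)} Let $0<\gamma<1/10$. If the subset sums of $(x_i)_{i\in\Lambda}$ do not cover $G$, then one of the following holds.

{\rm(4.1)} Some subgroup of index $M$, $2\le M<1/\gamma$, contains all but at most $M-2$ terms.

{\rm(4.2)} For some $I\subset\Lambda$ with $|I|\le k_\gamma$, all $x_i$ with $i\notin I$ lie in a set $\Omega=-\Omega$ of size at most $\gamma N$ which depends only on $(x_i)_{i\in I}$.

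{\rm(b)} Let $|G[2]|\le N^{1/10}$, and let $T\subset G$ with $1\le|T|\le N^{1/4}$. Let $S$ be the set of subset sums of $k$ independent uniform elements. Except with probability $O(N^{-c_0})$, we have $T+S\ne G$ if $2^k|T|\le2^{K-20}$, and $T+S=G$ if $2^k|T|\ge2^{K+20}$.
\end{stm}

\sect{\S2. Passage to the class group}

\step{5} We return to $G=\cC^2$, still written additively. Put $L=\log\log X$ and $\chi=(\frac D\cdot)$. The letter $B$ denotes an arbitrary fixed constant. For the classical theory of forms we refer to [C, \S\S3, 7].

Call $p$ \emph{ramified} if it divides $D$ but not the conductor. Elements of $\cN$ are prime to the conductor: if $n$ is square free, a prime dividing both $n$ and the conductor divides all coefficients of any form $(n,b,c)$ of discriminant $D$. Ideals prime to the conductor factor uniquely. So $\cN$ consists of the square free products of split and ramified primes, and $n\in\cN$ is represented exactly by the classes $\prod_{p\mid n}C_p^{\pm1}$.

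Put $x_p=C_p^2\in G$, which is $0$ for ramified $p$. The genera are the cosets of $G$. Hence \emph{$n$ is exceptional if and only if the set $S(n)$ of subset sums of $(x_p)_{p\mid n}$ is not all of $G$}. This property passes to divisors, and does not depend on the signs of the $x_p$.

Let $\nu(n)$ count the split prime factors of $n$. Let $\cM$ be the set of square free products of split primes $p\le X$, and put $\fr=\prod_{p\text{ ramified}}(1+1/p)$. Genus theory and Siegel's theorem give
\[
|G[2]|\le|\cC[2]|=h/N=(\log X)^{o(1)},\qquad N=|D|^{1/2}(\log X)^{o(1)}. \tag{5.1}
\]
Also $\fr\le3^{\omega(D)}=(\log X)^{o(1)}$.

We use the uniform form of Landau's theorem ([Bl, Lemma 5.1], [B-F, Lemma 2]). It says that for $|D|\le(\log Y)^B$ a class $C$ represents
\[
\frac{\li Y}{\varepsilon(C)h}+O_B\big(Ye^{-c_B\sqrt{\log Y}}\big)
\]
primes up to $Y$, where $\varepsilon(C)=2$ if $C\in\cC[2]$ and $\varepsilon(C)=1$ otherwise. Letting $B$ grow slowly, we find $y=y(X)$ with $L^3\le\log y\le(\log X)^{o(1)}$ such that, for all $Y\ge y$ and $x\in G$,
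\[
\frac12\sum_\pm\#\{p\le Y\text{ split}:\pm x_p=x\}=\frac{\li Y}{2N}\big(1+O((\log X)^{-2})\big). \tag{5.2}
\]
In particular, uniformly for symmetric sets $\Omega\subset G$,
\[
\sum_{p\le X\text{ split},\ x_p\in\Omega}\frac1p=\Big(\frac{|\Omega|}{2N}+o(1)\Big)L. \tag{5.3}
\]

If one of our uniform estimates failed, it would fail along a sequence of pairs $(D,X)$ with $X\to\infty$. Passing to a subsequence, we may therefore assume that
\[
(\log N)/L\to\rho\ge0,
\]
and that $\ell_1$ is constant or tends to infinity. Constants may depend on these limits. Under (0.4), either $\rho>0$ or $\ell_1$ is constant, and the primes $\ell$ in (0.3) are bounded. There are fewer than $|G[\ell]|$ subgroups of index $\ell$. So for bounded primes $\ell$ with $N^{4\ell}\le\log X$,
\[
\Sigma_\ell\le(\log X)^{\min(\frac14,\frac3{4\ell})+o(1)}, \tag{5.4}
\]
where (5.1) is used for $\ell=2$.

Two elementary estimates relate counting functions to sums of reciprocals. If $\mathcal F\subset\cN$ is closed under taking divisors and $Y\ge2$, then
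\[
\#\{n\in\mathcal F:n\le Y\}\ll\frac Y{\log Y}\sum_{n\in\mathcal F,\ n\le Y}\frac1n. \tag{5.5}
\]
This follows by summing $\log Y\le Y/n+\sum_{p\mid n}\log p$ and using Chebyshev's bound.

\begin{stm}{Lemma 1}
Fix $\vartheta>0$ and $w_0$. Let $k\le BL$ and $[G:H]\le B$. Then $\sum1/m\gg\lambda_H^k/k!$, where $m\le X^\vartheta$ runs over products of $k$ distinct split primes $p>w_0$ with $x_p\in H$.
\end{stm}

\begin{proof}
Let $w>w_0$ be a large constant. The split primes in $(w,X^{1/w}]$ with $x_p\in H$ have reciprocal sum $\lambda'=\lambda_H-O_w(1)\asymp L$. Choose $k$ of them independently, with probabilities proportional to $1/p$. A repetition has probability $O(1/w)$, and the logarithm of the product has mean $O(w^{-1}\log X)$. For large $w$ the sum is therefore at least $\frac12\lambda'^k/k!\gg\lambda_H^k/k!$.
\end{proof}

Below, $r$ always denotes a square free product of ramified primes. Taking $n=rmp$ with $m\le X^{1/10}$ and $p>X^{1/2}$ split, we obtain
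\[
\#\{n\in\cN:n\le X,\ \nu(n)=k+1\}\gg\frac{\fr X}{\log X}\frac{\lambda^k}{k!}\qquad(k\le BL). \tag{5.6}
\]
Together with (5.5), this gives $U(X)\asymp\fr e^\lambda X/\log X$.

\step{6} Assume $\rho>0$ in this paragraph. Call a sequence of $k$ elements of $G$ \emph{atypical} if $k\le K-20$ and its subset sums cover $G$, or if $k\ge K+20$ and they do not. Call $n$ atypical if the sequence of the $x_p$, over its split prime factors, is atypical. For $m\in\cM$ and $i\in\{0,1\}$, let $\pi_i(m)$ be the probability that $(x_p)_{p\mid m}$, followed by $i$ uniform random elements, is atypical.

\begin{stm}{Lemma 2}
For $k\le BL$ and $i\in\{0,1\}$,
\[
\sum_{m\in\cM,\ \nu(m)=k}\frac{\pi_i(m)}m\ll N^{-c_0}\frac{\lambda^k}{k!}.
\]
\end{stm}

\begin{proof}
Write $m=m_0m_1$ and $\lambda=\lambda_0+\lambda_1$, according as the primes are at most $y$ or larger. Then $e^{\lambda_0}=N^{o(1)}$. Call $m_0$ \emph{regular} if $|S(m_0)|=2^{\nu(m_0)}\le N^{1/4}$. We claim that
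\[
\sum_{m_0\text{ irregular}}\frac1{m_0}\le N^{-1+o(1)}. \tag{6.1}
\]
Those with $16^{\nu(m_0)}>N$ contribute at most $N^{-1}e^{16\lambda_0}$. For any other irregular $m_0$, two subset sums coincide. So some divisor $d$ of $m_0$, with $1<d\le y^{\log N}$, is the norm of an ideal $\mathfrak d\ne\bar{\mathfrak d}$ whose square is principal. A generator of $\mathfrak d^2$ is not rational, whence $d^2\ge|D|/4$. Moreover $d$ is represented by a class in $\cC[2]$.

Consider a reduced form with leading coefficient $\alpha$, and let $Y\ge\alpha$. The points $(u,v)$ where its value is at most $Y$ have $|v|\le2\sqrt{\alpha Y/|D|}$, with at most $3\sqrt{Y/\alpha}$ values of $u$ for each $v$. At most one square free value has $v=0$. So the form takes $O(1+Y/\sqrt{|D|})$ square free values up to $Y$. It follows that
\[
\sum\frac1d\ll|\cC[2]|\,\frac{\log y\,\log N}{\sqrt{|D|}}=N^{-1+o(1)}.
\]
The cofactors $m_0/d$ contribute a factor at most $e^{\lambda_0}$, and (6.1) follows.

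For regular $m_0$ with $\nu(m_0)=j$, apply Theorem 1(b) with $T=S(m_0)$. By (5.2), the weights $1/p$ on the split primes in $(y,X]$, with random signs attached to the $x_p$, give each element of $G$ the mass $(1+O(1/\log X))\lambda_1/N$. Therefore
\[
\sum_{m_1}\frac{\pi_i(m_0m_1)}{m_1}\ll N^{-c_0}\frac{\lambda_1^{k-j}}{(k-j)!}.
\]
Multiplying by $\lambda_0^j/j!$ and summing over $j$ gives the required bound.

For irregular $m_0$, the sum over $m_1$ is at most $\lambda^{k-j}/(k-j)!\le(3B)^j\lambda^k/k!$. By (6.1) and Cauchy--Schwarz, the sum of $(3B)^{\nu(m_0)}/m_0$ over these $m_0$ is at most $N^{-1/2+o(1)}$.
\end{proof}

We deduce that, for $k\le BL$,
\[
\#\{n\le X\text{ atypical}:\nu(n)=k\}\ll N^{-c_0/2}\frac X{\log X}\frac{\lambda^k}{k!}. \tag{6.2}
\]
Indeed, the $n\le X^{1/2}$ are negligible. Any other $n$ has $O(L)$ prime factors, so $n=rmp$ with $m\in\cM$ and a split prime $p\ge X^{1/L^2}$. Given $r$ and $m$, (5.2) leaves $O(\pi_1(m)XL^2/(rm\log X))$ choices of $p$. Now apply Lemma 2.

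\step{7} By (5.5),
\[
E(X)\ll\frac{\fr X}{\log X}Z,\qquad Z=\sum_{m\in\cM\text{ exceptional}}\frac1m.
\]
We shall show that
\[
Z\ll P+\Sigma\ \text{ if $\rho>0$ or $\ell_1$ is constant},\qquad Z=(\log X)^{o(1)}\ \text{ otherwise}. \tag{7.1}
\]
If $K\ge\lambda$, then $Z\le e^\lambda\ll P$. So assume $K<\lambda$. Fix a small $\eta>0$. Then fix $\gamma$ so small that $k_\gamma\le K+\eta L$ for large $X$, and $\eta\log(1/\gamma)\ge2$. Put $K_1=K+2\eta L$, and apply Theorem 1(a) to the exceptional $m$ with $\nu(m)>K_1$.

In case (4.2) we have $m=m_1m_2$, where $\nu(m_2)\ge\eta L$ and the $x_p$ with $p\mid m_2$ lie in a set $\Omega$ determined by $m_1$. Insert the weight $\gamma^{\eta L-\nu(m_2)}\ge1$ and use (5.3). The contribution to $Z$ is at most
\[
e^\lambda\gamma^{\eta L}\exp\big((\tfrac12+o(1))L\big)\le1.
\]

In case (4.1), a subgroup $H$ of index $M$ contributes $\ll\lambda^{M-2}\sum_{k\ge K}\lambda_H^k/k!$. Let $Z_M$ be the total contribution of the $n_M$ subgroups of index $M$. Then
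\[
Z_M\ll\Sigma_M,\qquad Z_M\le(\log X)^{o(1)}n_Mw_M,\qquad\text{where }w_M=\sum_{k\ge K}\frac{(\lambda/M)^k}{k!}. \tag{7.2}
\]
For the second bound, note that $\lambda_H\sim\lambda/M$ and that the terms decrease geometrically beyond $k=L$. For $\ell$ prime, every subgroup of index $M\ell$ lies in one of index $M$. Hence
\[
n_{M\ell}\le|G[\ell]|\,n_M,\qquad w_{M\ell}\le\ell^{-K}w_M. \tag{7.3}
\]

Suppose first that $\rho=0$. The $m$ with $\nu(m)\le K_1$ contribute at most
\[
(e\lambda/K_1)^{K_1}=(\log X)^{2\eta\log(e/4\eta)+o(1)}.
\]
By (7.3), $n_M\le(\log X)^{o(1)}$. So $\Sigma_M=(\log X)^{1/(2M)+o(1)}$ if $M\mid N$, and $\Sigma_M=0$ otherwise. As $\eta$ is arbitrary, we get $Z\ll\Sigma_{\ell_1}\le\Sigma$ if $\ell_1$ is constant, and $Z=(\log X)^{o(1)}$ if $\ell_1\to\infty$.

Suppose next that $\rho>0$, so that $\lambda/K\ll1$. The $m$ with $\nu(m)<K+20$ contribute $O(P)$. By Lemma 2, those with $K+20\le\nu(m)\le K_1$ contribute
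\[
\ll N^{-c_0}L(\lambda/K)^{2\eta L+1}P\ll P,
\]
provided $\eta$ is small in terms of $\rho$.

It remains to bound $Z_M$ for $M<1/\gamma$. For every prime $\ell$,
\[
|G[\ell]|\,\ell^{-K}\le N^{-1/2}. \tag{7.4}
\]
This follows from (5.1) if $\ell=2$, and from $3^K\ge N^{3/2}$ otherwise.

Let $\ell<1/\gamma$ be a prime factor of $N$. If $N^{4\ell}>\log X$, then $z=1.4K\ell/\lambda\ge1$, because $2\log2<1.4$. Thus $w_\ell\le z^{-K}e^{z\lambda/\ell}$. By (7.4) and Stirling's formula,
\[
n_\ell w_\ell\le N^{-1/2}\Big(\frac{e\lambda}K\Big)^K\Big(\frac{e^{0.4}}{1.4}\Big)^K\le N^{-1/3}P,
\]
since $e^{0.4}/1.4<2^{1/10}$.

If $N^{4\ell}\le\log X$, then $n_\ell w_\ell\le n_\ell e^{\lambda/\ell}\le(\log X)^{o(1)}\Sigma_\ell$. Here $\Sigma_\ell\le\Sigma$. For $\ell<2\ell_1$ this is clear, and for $\ell\ge2\ell_1$ it follows by comparing (5.4) with $\Sigma_{\ell_1}\ge(\log X)^{1/(2\ell_1)-o(1)}$.

In both cases we have $n_\ell w_\ell\le(\log X)^{o(1)}(P+\Sigma)$, and (7.2) gives $Z_\ell\ll P+\Sigma$. For composite $M$, (7.2)--(7.4) then give $Z_M\le N^{-1/2+o(1)}(P+\Sigma)$. This proves (7.1).

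\step{8} We turn to lower bounds. If $\rho>0$, then $\sum_{k\le K-21}\lambda^k/k!\gg P$. Sum (5.6) over these $k$, and remove the atypical integers by (6.2). The remaining integers are exceptional, so $E(X)\gg\fr XP/\log X$. If $\rho=0$ and $\ell_1$ is constant, then $P=(\log X)^{o(1)}\le\Sigma$.

Now assume (0.4), and let $\ell$ occur in (0.3). For each $H$ of index $\ell$ choose $g_H\in G\setminus H$. Let $\mathcal E_H$ consist of the $n\le X$ in $\cN$ such that $x_p\in H$ for all $p\mid n$, apart from at most $\ell-2$ primes with $x_p\in\pm g_H+H$. The image of $S(n)$ in $G/H$ is a progression of at most $\ell-1$ terms, so these $n$ are exceptional.

Take $n=rmm'p$. Here $m\le X^{1/10}$ is as in Lemma 1, $m'$ is a product of $\ell-2$ distinct primes from $(y,X^{1/(10\ell)}]$ belonging to $\pm g_H+H$, and $p>X^{1/2}$ is split with $x_p\in H$. By (5.2),
\[
|\mathcal E_H|\gg\frac{\fr X}{\log X}\lambda^{\ell-2}e^{\lambda_H}=X(\log X)^{-1+\frac1{2\ell}+o(1)}.
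\]
For $H'\ne H$ the group $H\cap H'$ has index $\ell^2$, so (5.5) and (5.3) give
\[
|\mathcal E_H\cap\mathcal E_{H'}|\le X(\log X)^{-1+\frac1{2\ell^2}+o(1)}.
\]
The number of $H'$ is $(\log X)^{o(1)}$ if $\ell=2$. For $\ell\ge3$ it is at most $(\log X)^{1/(4\ell)}$, and $\frac1{4\ell}+\frac1{2\ell^2}<\frac1{2\ell}$. Hence almost all elements of $\mathcal E_H$ lie in no other $\mathcal E_{H'}$, and $E(X)\gg\fr X\Sigma_\ell/\log X$.

Finally, every split prime is exceptional when $N\ge3$. We have established the following.

\begin{stm}{Theorem 2}
Let $|D|\le(\log X)^A$ and $N>1$, and assume {\rm(0.4)}. For large $X$,
\[
U(X)\asymp_A\frac{\fr X}{\log X}e^\lambda,\qquad E(X)\asymp_{A,\varepsilon}\frac{\fr X}{\log X}(P+\Sigma).
\]
If instead $|D|=(\log X)^{o(1)}$ and $\ell_1\to\infty$, then $E(X)=X(\log X)^{-1+o(1)}$.
\end{stm}

\step{9} We deduce Theorem 2$'$. If $|D|=(\log X)^{t\log2}$, then $K=(t+o(1))\lambda$, and Stirling's formula gives
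\[
P=(\log X)^{\frac12-J(\min(t,1))+o(1)}. \tag{9.1}
\]
Under (0.4) we have $\Sigma\le(\log X)^{1/4+o(1)}$, by (5.4). Since $J(0.13/\log2)<\frac14$, part (i) follows, and so does the upper bound in (ii). The saving $J(t)$ is attained at the top of the range. The saving $\frac14$ is attained for $D=-39$, where $N=2$.

In (iii), both sides tend to $0$ if $\rho=0$. If $\rho>0$, then by (6.2) it is enough to show that $(\nu(n)-\lambda)/\sqrt\lambda$ is asymptotically standard normal on $\cN\cap[1,X]$.

Let $\mathbf n$ be a random square free integer containing each split or ramified $p\le X$ independently, with probability $1/(p+1)$. Its law is proportional to $1/n$, with normalizing sum $\asymp\fr e^\lambda$. By Lemma 1, and by (5.5) with partial summation,
\[
\PP(\mathbf n\le X)\gg1,\qquad \PP(X^{1-\eta}<\mathbf n\le X^{1+\eta})=o(1)\ \text{ if }\eta=o(1). \tag{9.2}
\]
Let $I$ be an interval. Sum $\log n=\sum_{n=n'p}\log p$ over $n\in\cN\cap[1,X]$ with $\nu(n)\in I$. Use (5.2) for $n'\le X/y$, and Chebyshev's bound with (9.2) for $n'>X/y$. Since $\sum_{n\le X}\log(X/n)\le X$, the result is
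\[
\#\{n\in\cN:n\le X,\ \nu(n)\in I\}=\frac X{2\log X}\sum_{\substack{n'\in\cN,\ n'\le X\\ \nu(n')+1\in I}}\frac1{n'}+o(U(X)).
\]
So it suffices to treat $\nu(\mathbf n)$ conditioned on $\mathbf n\le X$.

Write $\mathbf n=\mathbf n_1\mathbf n_2$, where $\mathbf n_1$ collects the primes up to $X^{1/L}$. Then $\EE\log\mathbf n_1\ll L^{-1}\log X$ and $\EE\nu(\mathbf n_2)\ll\log L$. By (9.2), the conditioning event differs with probability $o(1)$ from the event $\mathbf n_2\le X$, which is independent of $\mathbf n_1$. Finally $\nu(\mathbf n_1)$ is a sum of independent indicators, with mean and variance $\lambda+O(\log L)$. The central limit theorem completes the proof.

\sect{\S3. Exceptional shifted primes}

\step{10} We need analogues of (5.5), of the upper bound in (5.2), and of (5.6). Constants may now depend on $a$. The first lemma is of the type proved by Nair and Tenenbaum [N-T], and we include the short argument.

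\begin{stm}{Lemma 3}
Let $F\ge0$ be supported on square free integers, with $F(pm)\le BF(m)$ for all primes $p\nmid m$, where $B\ge1$. Then
\[
\sum_{n\le X,\ n-a\text{ prime}}F(n)\ll\frac X{(\log X)^2}\sum_{n\le X}\frac{F(n)}n.
\]
\end{stm}

\begin{proof}
The $n\le X^{1/2}$ are harmless. Otherwise write $n=mn'$, where $m\le X^{1/2}$ is the product of as many of the smallest prime factors of $n$ as possible. Let the least prime factor of $n'$ lie in $(X^{1/(u+1)},X^{1/u}]$, with $u\ge1$ an integer. Then $F(n)\le B^uF(m)$. Given $m$ and $u$, the upper bound sieve leaves $O(u^2X/(\varphi(m)\log^2X))$ choices of $n'$.

Put $C=4+4\log B$ and $s=Cu/\log X$. If $u\ge4$, then $m>X^{1/4}$. So in all cases $1\ll e^{-Cu/4}m^s$. Write $m^{1+s}/\varphi(m)=\sum_{d\mid m}\psi(d)$, with $\psi$ multiplicative. For $p\le X^{1/u}$ we have $0\le\psi(p)\ll s\log p+1/p$. Hence
\[
\sum_m\frac{F(m)m^s}{\varphi(m)}\le\prod_{p\le X^{1/u}}\Big(1+\frac{B\psi(p)}p\Big)\sum_{n\le X}\frac{F(n)}n\ll\sum_{n\le X}\frac{F(n)}n.
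\]
It remains to note that $\sum_uu^2B^ue^{-Cu/4}$ converges.
\end{proof}

The next lemma is a variant of [B-F, Lemma 5].

\begin{stm}{Lemma 4}
Let $X^{1/L^2}\le Y\le X$ and $m\le X$. A given class represents at most $h^{-1}Y(\log X)^{-2+o(1)}$ primes $p\le Y$ for which $mp-a$ is prime.
\end{stm}

\begin{proof}
Let $f$ be the reduced form in the class. Each residue class of points mod $d$ meets the ellipse $f(u,v)\le Y$ in $2\pi Y/(d^2\sqrt{|D|})+O(\sqrt Y)$ points. For each prime $\ell\in(y,Y^{1/20}]$ with $\ell\nmid m$, remove the points where $\ell$ divides $f(u,v)(mf(u,v)-a)$. This loses only $O(Y^{1/20})$ of our primes.

The number of classes removed mod $\ell$ is $2\ell+(\ell-2)\chi(\ell)$. By (5.2), the corresponding densities have sum $(2+o(1))L$. The upper bound sieve of level $Y^{1/10}$ leaves at most $|D|^{-1/2}Y(\log X)^{-2+o(1)}+O(Y^{4/5})$ points. Now use (5.1).
\end{proof}

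With Lemma 4 in place of (5.2), the proof of (6.2) gives, for $\rho>0$ and $k\le BL$,
\[
\#\{n\le X\text{ atypical}:\nu(n)=k,\ n-a\text{ prime}\}\ll N^{-c_0/2}\frac X{(\log X)^2}\frac{\lambda^k}{k!}. \tag{10.1}
\]
The following lemma is proved in the Appendix.

\begin{stm}{Lemma 5}
Assume {\rm(0.5)}. There is an absolute constant $C_0$ such that, for $k\le BL$,
\[
\#\{n\in\cN:n\le X,\ n-a\text{ prime},\ k\le\nu(n)\le k+C_0\}\gg\frac{\fr X}{(\log X)^2}\frac{\lambda^k}{k!}.
\]
If $n$ is restricted to the genus of $n_*$, this holds with $3^{-\omega(D)}$ in place of $\fr$.
\end{stm}

\step{11} Apply Lemma 3 to the indicator functions of $\cN$ and of the exceptional set. This gives $U_a(X)\ll\fr Xe^\lambda/\log^2X$ and
\[
E_a(X)\ll\fr XZ/(\log X)^2, \tag{11.1}
\]
with $Z$ bounded by (7.1). Summing Lemma 5 over $k\le L$ gives the matching lower bound for $U_a$. If $\rho>0$, we may instead sum over $k\le K-20-C_0$ and remove the integers in (10.1). Those that remain are exceptional. This proves the following.

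\begin{stm}{Theorem 3}
Let $|D|\le(\log X)^A$ and $N>1$, and assume {\rm(0.5)}. For large $X$ we have $U_a(X)\asymp\fr Xe^\lambda/(\log X)^2$ and
\[
\frac{\fr X}{(\log X)^2}P\ll E_a(X)\ll\frac{\fr X}{(\log X)^2}(P+\Sigma).
\]
Here the upper bound assumes {\rm(0.4)}, and the lower bound assumes $|D|\ge(\log X)^\varepsilon$. The constants depend only on $A$, $a$ and $\varepsilon$.
\end{stm}

Parts (i) and (ii) of Theorem 3$'$ now follow as in (9), using (11.1) when $\rho=0$. For the sharpness in (ii), note that (0.5) holds with $n_*=6/(6,a)$ whenever $D\equiv1\pmod{24|n_*-a|}$. In (iii), both conditions hold if $\rho=0$. If $\rho>0$, we use $e^{-\lambda}\Sigma=o(1)$ and $e^{-\lambda}P=\Phi((K-\lambda)/\sqrt\lambda)+o(1)$.

\begin{proof}[Proof of Corollary 4]
For $N=1$, Lemmas 3 and 5 suffice. Otherwise put $t_*=\max(t,1)$ and $k=\lceil\max(K+20,\lambda)\rceil$. Both $\lambda^k/k!$ and $t_*^{-K}e^{t_*\lambda}$ equal $(\log X)^{1/2-J(t_*)+o(1)}$.

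Lemma 5 supplies the stated number of shifted primes in the genus of $f$. The exceptional ones among them are negligible, by (10.1) if $\rho>0$ and by (11.1) if $\rho=0$. The others are represented by $f$.

For the upper bound, apply Lemma 3 with $F(n)=1_{\cN}(n)t_*^{\nu(n)-K}$. This covers all $n$ if $t\le1$, and the $n$ with $\nu(n)\ge K$ if $t>1$. Write any remaining $n>X^{1/2}$ as $rmp$, as in the proof of (6.2). If $f$ represents $n$, then $C_p$ is one of at most $2^{\nu(m)+1}$ classes determined by $rm$. By Lemma 4, these $n$ number at most
\[
\frac{X(\log X)^{-2+o(1)}}h\sum_{j\le K}\frac{(2\lambda)^j}{j!}\le\frac{X(\log X)^{-2+o(1)}}h\Big(\frac2t\Big)^Ke^{t\lambda},
\]
since $t\le2$. As $2^K/h=(\log X)^{o(1)}$, this is the required bound.
\end{proof}

\sect{Appendix}

We prove Lemma 5 by the method of [Iw]. Two sieve results from [F-I] are needed. Suppose a sequence has $g(d)Y+r_d$ terms divisible by $d$, with $g$ multiplicative. Sift it by a set of primes below $w$, and put $V=\prod(1-g(p))$ over that set. Up to an error $\sum_{d<w^s}|r_d|$, where $d$ runs over square free products of sifting primes, the number of survivors is as follows.
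\begin{itemize}
\item It is $YV(1+O(e^{-s}))$ for large $s$, if all sifting primes have $p\ge5$ and $g(p)\le1/(p-1)$. This is the fundamental lemma [F-I, Lemma 6.8].
\item It is $\gg\sqrt{s-1}\,YV$ for fixed $1<s\le2$ and large $w$, if
\[
\prod_{w_1\le p<w_2}(1-g(p))^{-1}\le\Big(\frac{\log w_2}{\log w_1}\Big)^{1/2}\Big(1+O\Big(\frac1{\log w_1}\Big)\Big)
\]
for $2\le w_1<w_2$. This is the half-dimensional sieve [F-I, Theorem 11.13 and Chapter 14].
\end{itemize}

Put $Q=24|aD|$. Call a residue $b$ mod $Q$ \emph{admissible} for $m$ if $(b(mb-a),Q)=1$ and $\chi(b)=1$.

\begin{stm}{Lemma A.1}
There is an absolute constant $\delta>0$ such that, with $z=X^{\delta^2}$, the following holds for large $X$. Let $m<z$, and let $b$ be admissible for $m$. Consider the square free $n'\le X/m$ with $n'\equiv b\pmod Q$ and $mn'-a$ prime, all of whose prime factors are split and at least $z$. Their number is at least
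\[
\frac{XQ}{m\varphi(Q)^2(\log X)^2}-\mathcal R(m),
\]
where $\mathcal R(m)\ge0$ and $\sum_{m<z}\mathcal R(m)\ll_BX(\log X)^{-B}$ for every $B$.
\end{stm}

\begin{proof}
Let $\mathcal A$ be the set of $n'\le X/m$ with $n'\equiv b\pmod Q$ and $mn'-a$ prime. For square free $d$ prime to $Q$, the condition $d\mid n'$ puts $mn'-a$ in one reduced class mod $mQd$. Hence
\[
|\mathcal A_d|=g(d)Y+O(\Delta(mQd)),\qquad Y=\frac{\li X}{\varphi(mQ)}.
\]
Here $g(p)=1/p$ for $p\mid m$, $g(p)=1/(p-1)$ otherwise, and
\[
\Delta(j)=1+\max_{(l,j)=1}\Big|\pi(X;j,l)-\frac{\li X}{\varphi(j)}\Big|.
\]
Put
\[
V=\prod_{p<z,\ p\nmid Q}(1-g(p)),\qquad W=\frac{XQ}{\varphi(mQ)\varphi(Q)(\log X)^2}.
\]
Then $YV\asymp\delta^{-2}W$. In this proof the constants in all main terms are absolute.

Let $\mathcal A'$ consist of the elements of $\mathcal A$ with no prime factor below $z$. For square free $d$ with no prime factor below $z$, the fundamental lemma at level $X^\delta$ gives
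\[
|\mathcal A'_d|=g(d)YV\big(1+O(e^{-1/\delta})\big)+O\Big(\sum_{d'}\Delta(mQdd')\Big),
\]
where $d'\le X^\delta$ is composed of primes below $z$.

Sift $\mathcal A'$ by the inert primes in $[z,w)$, where $w=X^{1/2-3\delta}$, at level $X^{1/2-2\delta}$. Thus $s\ge1+2\delta$. By the Siegel--Walfisz theorem, the half-dimensional condition holds uniformly in $D$. Also $\prod(1-g(p))\asymp\delta$ and $\prod(1+g(p))\asymp\delta^{-1}$ over these primes. For small $\delta$, the number of survivors is therefore at least
\[
YV\big(c_1\delta^{3/2}-O(\delta^{-1}e^{-1/\delta})\big)\ge c_2\delta^{-1/2}W, \tag{A.1}
\]
apart from an error $O(\sum_{d\le X^{1/2-\delta}}\Delta(mQd))$.

A survivor has $\chi(n')=1$, so it has an even number of inert prime factors, counted with multiplicity. Each is at least $w>X^{1/3}$. If there are any, then $n'=vp_1p_2$ with $w\le p_1\le X^{1/2}$ and $p_2\ge p_1$, where $v\le X^{6\delta}$ is composed of split primes that are at least $z$. Given $v$ and $p_1$, the prime $p_2$ lies in one class mod $Q$, and $mvp_1p_2-a$ is prime. By the upper bound sieve, the number of such $p_2$ is
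\[
\ll\frac X{mvp_1Q(\log X)^2}\Big(\frac Q{\varphi(Q)}\Big)^2\prod_{p\mid mvp_1,\ p\nmid Q}\frac p{p-1}\ll\frac W{vp_1}.
\]
We have $\sum1/v\ll\delta^{-1/2}$ and $\sum1/p_1\ll\delta$. So these survivors number $O(\delta^{1/2}W)$. For small $\delta$, removing them from (A.1) leaves at least $W$, and $\varphi(mQ)\le m\varphi(Q)$.

The survivors that are not square free number $O(X/(mz))$. Summed over $m<z$, all errors are thus
\[
\ll\frac{X\log X}z+\sum_{j\le X^{1/2-\delta/2}}\tau(j)\Delta(Qj),
\]
with $\tau$ the divisor function. This is $O_B(X(\log X)^{-B})$, by Cauchy--Schwarz, the trivial bound $\Delta(j)\ll X/j$, and the Bombieri--Vinogradov theorem.
\end{proof}

\begin{proof}[Proof of Lemma 5]
Put $m_*=(n_*,6)$. Consider $m=m_*rm'$ with $(rm',6a)=1$, $m'\in\cM$, $\nu(m')=k$ and $m'\le z^{1/2}$. Then $m<z$, and Lemma 1 gives $\sum1/m\gg\fr\lambda^k/k!$.

We count admissible residues $b$ satisfying
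\[
rm'b\equiv n_*/m_*\pmod{24}. \tag{A.2}
\]
By (0.5), this congruence makes $b(mb-a)$ prime to $6$. At a prime $p\ge5$ dividing $Q$, at least $p-2$ residues have $p\nmid b(mb-a)$. At least $(p-3)/2\ge(p-2)/3$ of them have any prescribed quadratic character.

Let $D_0$ be the fundamental discriminant belonging to $D$. If $D_0$ has a prime factor $p\ge5$, we can arrange $\chi(b)=1$ by prescribing $(\frac bp)$. If it has none, then $r=1$ and $(\frac{D_0}\cdot)$ is a character mod $24$. In that case (A.2) already gives $\chi(b)=1$, since $m'$ and $n_*/m_*$ are products of split primes. So there are $\gg\varphi(Q)^2/Q$ admissible $b$.

Sum Lemma A.1 over $b$ and $m$. The remainders are negligible, since $Q\ll(\log X)^A$ and $\lambda^k/k!\ge(\log X)^{-O(1)}$. The integers $n=mn'$ are distinct, lie in $\cN$, and satisfy $k\le\nu(n)\le k+2+\delta^{-2}$. This proves the first assertion.

For the second, take $r=1$, and let $\mathcal G$ be the genus of $n_*/m_*$. Besides (A.2), prescribe $(\frac{m'b}p)$ for every $p\ge5$ dividing $D$ to be the value of the corresponding assigned character on $\mathcal G$. Then all assigned characters take at $m'b$ their values on $\mathcal G$, those at $2$ and $3$ because of (A.2). Hence $\chi(b)=1$ and $m'n'$ belongs to $\mathcal G$. So $n=m_*m'n'$ belongs to the genus of $n_*$. There are $\gg3^{-\omega(D)}\varphi(Q)^2/Q$ such admissible $b$, and we conclude as before.
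\end{proof}

\end{document}
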